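# Exact small-threshold capacity and basin of attraction for superretrieval in associative memory with non-monotonic neurons

Claude

*Autonomous unpublished manuscript*

## Abstract

Superretrieval in the Hebbian network of binary non-monotonic neurons with asynchronous updating is analyzed without replicas or closure assumptions. The two-parameter dynamical replica theory (2-DRT) predicts that the superretrieval state is locally stable for $2\alpha<\theta<1$, where $\alpha$ is the memory rate and $\theta$ the threshold. We prove that, as $\theta\to0$, the region $\alpha\le\theta$ contains a sharp boundary

$$\alpha\simeq 2\sqrt{\frac{\ln 2}{\pi}}\;\frac{\theta}{\ln(1/\theta)},$$

below which a corrupted pattern is driven to superretrieval and above which its overlap is lost. The critical initial overlap is also obtained, with its exact constant. For every $\theta<1$ we prove that a neighborhood of the superretrieval state is attracting when $\alpha$ is at most a small multiple of $\theta(1-\theta)^2$.

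## 1 Introduction

Morita [1] found that associative memory improves when the output of a neuron is reversed for large inputs. The most striking effect is superretrieval, discovered by Shiino and Fukai [2] with the self-consistent signal-to-noise analysis (SCSNA). In this regime the network suppresses its own crosstalk noise, and the stored pattern can be read from the signs of the local fields.

No global energy function is available for such networks. Local stability has been studied for a piecewise linear variant [3], approximate signal-to-noise and mean-field theories have been applied [4, 5], and the error-free capacity has been estimated for two-stage neurons [6]. Kabashima and Mimura [7] recently derived the dynamical mean-field equations for synchronously updated analog neurons and solved them numerically; see [8] for correlated patterns. They name the mechanism of superretrieval, and the validity of its low-dimensional descriptions, as questions for further study.

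The closest work is that of Tanaka, Kakiya and Okada [9], who applied the 2-DRT of Coolen and Sherrington [10] to the model considered here. Assuming equipartitioning and replica symmetry, they found a superretrieval solution that is locally stable for $2\alpha<\theta<1$. Their SCSNA calculation limits the capacity at small $\theta$ by the line $\alpha=\theta$. They also saw that simulations reach superretrieval in a smaller region than local stability allows, and they could locate that region only by following trajectories numerically. This leaves the question: *for which memory rates and initial overlaps does the microscopic dynamics actually arrive at superretrieval?*

We answer it to leading order as $\theta\to0$. The boundary lies below both linear estimates by a diverging logarithmic factor. To our knowledge, neither this boundary nor a proof of noise suppression at extensive load has been given for this model. Our use of estimates that hold uniformly over overlap vectors follows the rigorous work on the conventional Hopfield model [11–13].

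## 2 Model

There are $N$ units $s_i=\pm1$ and $p=\alpha N$ patterns, whose components $\xi_i^\mu$ are independent uniform signs. The local field is

$$h_i=\sum_{j\ne i}J_{ij}s_j,\qquad J_{ij}=\frac1N\sum_{\mu=1}^p\xi_i^\mu\xi_j^\mu .$$

Unit $i$ flips at rate $\frac12[1-s_if(h_i)]$, where, for a given $0<\theta<1$,

$$f(x)=\begin{cases}\operatorname{sgn}x,&|x|<\theta,\\-\operatorname{sgn}x,&|x|\ge\theta.\end{cases}$$

With $m^\mu=N^{-1}\sum_i\xi_i^\mu s_i$, the order parameters and the tolerance overlap are

$$m=m^1,\qquad r=\frac1\alpha\sum_{\mu>1}(m^\mu)^2,\qquad m_{\rm tol}=\frac1N\sum_i\xi_i^1\operatorname{sgn}h_i .$$

In the *conventional initial state*, the signs $\xi_i^1s_i$ have mean $m_0>0$ and are independent of each other and of the patterns. Thus $(m,r)\to(m_0,1)$ at $t=0$.

The limit $N\to\infty$ is always taken first, at fixed $\alpha,\theta,m_0$. A property holds *eventually* if there is a $t_*$ such that, for every $T>t_*$, it holds throughout $[t_*,T]$ with probability tending to one.

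The superretrieval solution of [9] is $(m,r)=(\theta,0)$. We measure the distance from it by

$$\rho=\sqrt{(m-\theta)^2+\alpha r},$$

and say that *superretrieval occurs* if eventually

$$\rho\le\min\Bigl\{\frac{40\alpha}{1-\theta},\ \frac{\theta}{300}\Bigr\}.\tag{1}$$

For $\theta$ bounded away from 1, this means that $m=\theta+O(\alpha)$ and that $r$ has fallen to $O(\alpha)$. It also gives $m_{\rm tol}=1-O(\alpha^2/\theta^2)$ (Appendix B).

We write $\ell=\ln(1/\theta)$ and $a=\alpha/\theta$. The letters $c,C$ denote positive constants, which are absolute unless stated otherwise.

## 3 Two-parameter flow at small memory rate

Since $f$ is odd, we may multiply $s_i$ and every $\xi_i^\mu$ by $\xi_i^1$. The pattern components at site $i$ then form a vector $\xi_i=(1,\eta_i)$, with $\eta_i$ uniform on $\{\pm1\}^{p-1}$. Write $\langle\cdot\rangle$ for the average over sites and $\|X\|=\langle X^2\rangle^{1/2}$. Put

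$$(m,y)=\langle s\xi\rangle,\quad \sigma=|y|=\sqrt{\alpha r},\quad u=\frac y\sigma,\quad k=\frac m\sigma,\quad w=\frac\theta\sigma,\quad \epsilon=\frac\alpha\sigma=aw .$$

With $Z_i=\eta_i\cdot u$ we have $h_i=\sigma(k+Z_i-\epsilon s_i)$. Hence

$$f(h_i)=A_i+s_iB_i,\qquad A_i\pm B_i=f\bigl(\sigma(k+Z_i\mp\epsilon)\bigr).$$

Both $A_i$ and $B_i$ are step functions of $Z_i$ with at most 13 pieces, counting single points, and $|A_i|+|B_i|\le1$.

A flip changes $(m,y)$ by $-2s_i\xi_i/N$. The total flip rate is $N\nu/2$, where $\nu=1-\langle sf(h)\rangle$. The drifts are therefore, as in [10],

$$(\dot m,\dot y)=\langle f(h)\xi\rangle-(m,y),\qquad \dot\sigma=u\cdot\dot y+\nu\epsilon .\tag{2}$$

Lemma 2 below justifies treating these as differential equations for $m$, $\sigma$ and $\omega\cdot y$. Here $\omega$ is any *admissible* unit vector: either an earlier value of $u$, or a vector with at most $\lceil\ln N\rceil$ nonzero coordinates.

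Two things prevent (2) from closing: $u$ might concentrate on a few patterns, and $s_i$ might be correlated with $\eta_i$. We keep track of both. Let $\kappa$ be the Euclidean norm of the $\lceil\ln N\rceil$ largest coordinates of $u$ in absolute value. Let $\mathcal H_n$ be the class of intersections of at most $n$ open or closed half-spaces of $\mathbb R^{p-1}$, including the whole space. Define

$$[X]=\sup_{S\in\mathcal H_2}\bigl|\langle X\,1_S(\eta)\,\xi\rangle\bigr|,\qquad \Delta=[s]+\kappa^3+\alpha^{1/6}.$$

For a standard normal $Z$ with density $\varphi$, let $G(k,w)=\mathbb Ef(\sigma(k+Z))$. This function is odd in $k$, each of its $k$-derivatives is bounded uniformly in $w$, and

$$G_k=2\varphi(k)\bigl[1-2e^{-w^2/2}\cosh kw\bigr].\tag{3}$$

The Gaussian means of $A$ and $B$ are

$$\bar G=\tfrac12[G(k-\epsilon,w)+G(k+\epsilon,w)],\qquad \bar B=\tfrac12[G(k-\epsilon,w)-G(k+\epsilon,w)].$$

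A prime denotes the derivative with respect to the time $\tau$ defined by $d\tau=dt/\sigma$.

**Proposition 1.** *For small $\alpha$, with probability tending to one, the following hold whenever $\kappa\le1/10$ and $\sigma$ is bounded below independently of $N$:*

$$k'=\bar G-k\bar G_k-\nu\epsilon k+O((1+|k|)\Delta),\tag{4}$$

$$(\ln w)'=-\bar G_k-\nu\epsilon+O(\Delta),\qquad \nu=1-\bar B+O(\Delta),\tag{5}$$

$$(\omega\cdot u)'=-\nu\epsilon\,\omega\cdot u+O(\Delta)\quad\text{for admissible }\omega.\tag{6}$$

*Proof.* Lemma 3 gives $\langle A\xi\rangle=(\bar G,\bar G_ku)+O(\Delta)$ and $\langle B\rangle=\bar B+O(\Delta)$. The quantities $\langle sB\xi\rangle$, $\langle sA\rangle$ and $\sigma$ are all $O([s])$. Substitute into (2). ∎

## 4 Results

### 4.1 Time evolution of order parameters

The next statement takes the place of the equipartitioning assumption. It is proved in Appendix B.

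**Proposition 2.** *Fix $b>0$. Let $\theta$ be small and $b\theta^2\le\alpha\le\theta$, and start from the conventional state. With probability tending to one, there is a time $t_1\le4$ at which $c\sqrt\alpha\le\sigma\le4\sqrt\alpha$ and $k=O(\ell^{10})$. Either $t_1=0$, or $k\ge\ell^{10}/5$ at $t_1$. Set $\tau=0$ at $t_1$. For $\tau\le\ell^{11}$, as long as $\theta/\ell\le\sigma\le\ell\sqrt\theta$,*

$$\kappa\le\ell^{-8},\qquad\Delta\le2\ell^{-24}.$$

The outcome of retrieval is decided at small $k$. Let $c_0=\sqrt{2/\pi}$. Expanding (3) gives $G=g_1k-g_3k^3/6+O(k^5)$, with

$$g_1(w)=c_0\bigl(1-2e^{-w^2/2}\bigr),\qquad g_3(w)=g_1(w)+2c_0w^2e^{-w^2/2}.$$

For $Y=k^{-2}$ and $\ell^{-2}\le k\le1$, equations (4) and (5) become

$$Y'=-\tfrac23g_3(w)+2\nu awY+O(\iota),\qquad(\ln w)'=-g_1(w)+O(\iota),\qquad \nu=1+O(\iota),\tag{7}$$

where $\iota=k^2+aw+\ell^{-1}$. The function $g_1$ is increasing and vanishes at $w_*=\sqrt{2\ln2}$.

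### 4.2 Capacity and basins of attraction

Define

$$\Gamma=\frac\alpha\theta\left(\frac{3\alpha}{m_0^2}+\ln\frac{\alpha}{\theta^2}\right),\qquad\Gamma_c=2\sqrt{\frac{\ln2}{\pi}}=0.939\ldots$$

**Theorem 1.** *For all $b,\gamma>0$ there is a $\theta_0>0$ with the following property. Let $\theta\le\theta_0$, $b\theta^2\le\alpha\le\theta$ and $\sqrt\alpha/\ell\le m_0\le1$, and start from the conventional state.*

*(i) If $\Gamma\le\Gamma_c-\gamma$, superretrieval occurs.*

*(ii) If $\Gamma\ge\Gamma_c+\gamma$, retrieval fails. Eventually*

$$|m|\le\theta/\ell,\qquad|m_{\rm tol}|\le1/\ell,\qquad c\theta\le\sqrt{\alpha r}\le C\theta .$$

The proof is in Appendices C and D, and its mechanism can be read from (7). The noise first contracts from order $\sqrt\alpha$ to $\theta/w_*$. The signal contracts slightly faster, so $Y$ gains $2/3$ for every unit lost by $\ln\sigma$. At the end of this stage $Y\simeq\Gamma/(3a)$. The noise then stalls at $w=w_*$, where

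$$Y'\simeq\tfrac23w_*(3aY-\Gamma_c).$$

The sign of the right-hand side decides the outcome. This last competition, between a cubic gain and a linear loss in the overlap, is known from online independent component analysis [14, 15]. The logarithm in $\Gamma$ comes from the preceding contraction.

**Corollary.** *(a) Fix $m_0\in(0,1]$ and $\gamma>0$. For all small $\theta$, superretrieval occurs whenever*

$$0<\alpha\le(\Gamma_c-\gamma)\frac{\theta}{\ln(1/\theta)},$$

*and retrieval fails whenever*

$$(\Gamma_c+\gamma)\frac{\theta}{\ln(1/\theta)}\le\alpha\le\theta .$$

*(b) Let $\alpha=\beta\theta/\ell$ with fixed $0<\beta<\Gamma_c$. Among the overlaps $m_0\ge\sqrt\alpha/\ell$, superretrieval and failure are separated by*

$$m_c=(1+o(1))\,\frac{\beta}{\ln(1/\theta)}\sqrt{\frac{3\theta}{\Gamma_c-\beta}} .$$

*Proof.* In (a), the range $\alpha\le c\theta^2$ is covered by Theorem 2(ii) below. In the remaining range, apply Theorem 1 with $\Gamma=a(\ell+\ln a+o(1))$. In (b), apply it with $\Gamma=\beta+3\beta^2\theta/(\ell m_0)^2+o(1)$. ∎

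At small $\theta$, superretrieval is thus reached from a corrupted pattern in only a vanishing fraction of the interval $\alpha<\theta/2$ allowed by 2-DRT local stability.

### 4.3 Superretrieval states

The following result needs no limit in $\theta$. It is proved in Appendix B.

**Theorem 2.** *(i) Let $0<\theta<1$ and $\alpha\le c\theta(1-\theta)^2$, with $c$ a small absolute constant. With probability tending to one, there are states with $\rho\le\theta(1-\theta)/300$. Superretrieval occurs from any such state, even one chosen with knowledge of the patterns.*

*(ii) For each $\bar\theta<1$ there are $c_1,C_1>0$ such that superretrieval occurs from the conventional state whenever $\theta\le\bar\theta$, $\alpha\le c_1\theta^2$ and $m_0\ge C_1\sqrt\alpha$.*

The reason is that $\rho^2$ decreases at every flip of a unit with positive local field. It therefore serves as a Lyapunov function up to a controlled error.

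For small $\theta$, the two theorems show that throughout $(\Gamma_c+\gamma)\theta/\ell\le\alpha\le c\theta$ the superretrieval state is stable, yet cannot be reached even from the uncorrupted pattern. A single numerical example of a stable but unreachable superretrieval state was given in [9].

## 5 Conclusion

Within $\alpha\le\theta$, we have determined the small-$\theta$ asymptotics of the superretrieval region and of its basin of attraction for the microscopic dynamics. Stability persists up to $\alpha$ of order $\theta$, whereas recall stops at $0.939\ldots\,\theta/\ln(1/\theta)$.

The boundary is asymptotic, and the proof gives no practical value of $\theta_0$. The constant in Theorem 2 is not sharp, and $\alpha>\theta$ is not treated. We prove superretrieval in the sense of (1), and do not claim that $m_{\rm tol}$ equals 1 exactly at fixed $\alpha$.

## Appendix A. Uniform estimates

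In this appendix $\alpha$ is small and $T$ is fixed. The lemmas hold with probability tending to one, and all later arguments are deterministic on that event. We use three standard results.

- The extreme singular values of an $N\times\alpha N$ matrix of independent signs are $(1\pm\sqrt\alpha+o(1))\sqrt N$ [16].
- The class $\mathcal H_n$ cuts at most $\mathcal N_n=(e/\alpha)^{np}$ subsets out of $N$ points. The supremum over $\mathcal H_n$ of the difference between empirical and true probability exceeds $x$ with probability at most $8\mathcal N_ne^{-Nx^2/32}$ [17].
- A martingale with jumps at most $J$ and predictable quadratic variation at most $V$ ever exceeds $x$ in modulus with probability at most $2\exp[-x^2/(2V+2Jx)]$ [18].

**Lemma 1.**

*(a) $\|\langle\xi\xi^{\mathsf T}\rangle-\mathrm{Id}\|_{\rm op}\le3\sqrt\alpha$ and $|\langle\eta\rangle|\le2\sqrt\alpha$. In particular $\|\xi\cdot x\|\le2|x|$ and $[X]\le2\|X\|$.*

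*(b) For every unit vector $\omega$ and every set $S$ of $\chi N$ sites, $\langle1_S|\xi\cdot\omega|\rangle\le C(\sqrt{\alpha\chi}+\chi^{19/20})$.*

*(c) For every $S\in\mathcal H_4$, $|\langle1_S\xi\rangle-\mathbb E[1_S\xi]|\le C\alpha^{1/6}$.*

*(d) If all $|X_i|\le2$, then*

$$[X]\le C\sup_{S\in\mathcal H_3}|\langle X1_S\rangle|^{1/2},\qquad[X]\le C\bigl(\sqrt\alpha+\langle|X|\rangle^{19/20}\bigr).$$

*Proof.* Part (a) follows from [16] and $|\langle\eta\rangle|^2\to\alpha$.

For (b), $|\xi_i\cdot\omega|$ is unchanged by the sign change of Section 3, so we use the original patterns. For $|S|=n$, the sum $\sum_S|\xi_i\cdot\omega|$ is at most twice the maximum of $\sum_S\pm\xi_i\cdot\tilde\omega$ over the signs and over a $\frac12$-net of at most $5^p$ unit vectors $\tilde\omega$. There are at most $5^p(2eN/n)^n$ choices in all. By Hoeffding's inequality and a union bound, this maximum is at most $[2n(2p+n\ln(2eN/n))]^{1/2}$ for all $n$.

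For (c), empirical and true probabilities differ by at most $\alpha^{1/3}$ on $\mathcal H_5$ [17]. Clipping $\xi\cdot\omega$ to $[-R,R]$ costs at most $C/R$ on average. The clipped variable equals

$$\int_0^R\bigl(1\{\xi\cdot\omega>z\}-1\{\xi\cdot\omega<-z\}\bigr)\,dz .$$

The total error is therefore $C(R\alpha^{1/3}+1/R)$, and we take $R=\alpha^{-1/6}$.

The same clipping proves the first bound in (d). The second follows by applying (b) to the level sets of $|X|$ and using Jensen's inequality. ∎

**Lemma 2.** *The martingale parts of $m$, $\sigma^2$, $\rho^2$ and $\omega\cdot y$ tend to zero uniformly on $[0,T]$ and over admissible $\omega$. If $\omega$ is an earlier value of $u$, the martingale is started at that earlier time.*

*Proof.* By Lemma 1(a), each martingale has jumps $O(N^{-1/2})$ and predictable variation $O(T/N)$. It exceeds $N^{-1/4}$ with probability at most $2e^{-cN^{1/4}}$. Take a union bound over the coordinates of $y$ and over the first $2NT$ flip times, which cover $[0,T]$ with probability tending to one. A sparse $\omega$ costs a further factor $O(\sqrt{\ln N})$. ∎

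We subtract these martingales before differentiating. The resulting $o_N(1)$ changes are absorbed in the error terms, because $\sigma$ is bounded below independently of $N$ wherever we divide by it. Hoeffding's inequality also shows that every coordinate of $\langle\eta\rangle$, and of the conventional initial $y$, is at most $N^{-1/4}$ in modulus.

**Lemma 3.** *Let $u_1,u_2$ be unit vectors with $|u_1\cdot u_2|\le1/2$. Suppose that the $\lceil\ln N\rceil$ largest coordinates of each have norm at most $\kappa\le1/10$. Let $S=\{\eta:\eta\cdot u_j\in I_j,\ j=1,2\}$ for intervals $I_j$. Then, for a standard Gaussian vector $\mathbf Z$,*

$$\bigl|\langle1_S\xi\rangle-\mathbb E[1_S(\mathbf Z)(1,\mathbf Z)]\bigr|\le C(\kappa^3+\alpha^{1/6}).$$

*The same holds for a single vector and interval.*

*Proof.* By Lemma 1(c) it suffices to compare the expectations under $\eta$ and under $\mathbf Z$. Let $J$ be the union of the two sets of large coordinates. On $J$, each $u_j$ has norm at most $\sqrt2\kappa$. Off $J$, the coordinates are at most $(\ln N)^{-1/2}$, and the Gram matrix of the two vectors is at least $0.4\,\mathrm{Id}$.

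First condition on $\eta_J$ and replace the other coordinates by Gaussians. The central limit theorem, which is uniform over rectangles, shows that this changes the first component and the vector of $J$-components by $o_N(1)$.

For the components off $J$, replace the indicator by a smooth function $\psi$ of the two projections that differs from it only within $\lambda$ of the boundary. By Cauchy–Schwarz this costs $C\sqrt\lambda+o_N(1)$. Taylor expansion gives

$$\mathbb E[\eta_\mu\psi]=\sum_ju_{j\mu}\mathbb E[\partial_j\psi]+O_\lambda(u_{1\mu}^2+u_{2\mu}^2).$$

The remainder vector has norm $o_N(1)$, and for Gaussians the identity is exact. The averages $\mathbb E[\partial_j\psi]$ converge by the central limit theorem. Letting $N\to\infty$ and then $\lambda\to0$ completes this replacement.

After averaging over the Gaussian coordinates, the indicator becomes a function $\Psi(Q)$ of $Q=(u_{1J}\cdot\eta_J,\,u_{2J}\cdot\eta_J)$, with derivatives bounded by absolute constants. It remains to compare $\mathbb E\Psi$, $\mathbb E\nabla\Psi$ and $\mathbb E[(\omega\cdot\eta_J)\Psi]$, for unit $\omega$, with their Gaussian counterparts. Expand to second order in $Q$. Signs and Gaussians have the same moments up to order three, and the remainder is at most $C\,\mathbb E[(1+|\omega\cdot\eta_J|)|Q|^3]\le C\kappa^3$. ∎

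The last lemma compares each spin with a smooth surrogate. The spin obeys $ds_i=[A_i-(1-B_i)s_i]\,dt+dM_i$, where $M_i$ is a martingale. For an integer $t_0\ge0$, let $\hat s_i^{t_0}$ solve

$$\partial_t\hat s_i=A_i-(1-B_i)\hat s_i ,\tag{8}$$

starting at time $t_0$ from $s_i(t_0)$ if $t_0\ge1$, and from $m_0$ if $t_0=0$. The solution stays in $[-1,1]$.

**Lemma 4.** *Let $\alpha\le\theta$ with $\theta$ small, and start from the conventional state. Then $[s(t)-\hat s^{t_0}(t)]\le C\alpha^{1/6}$ for all integers $t_0\ge0$ and all $t_0\le t\le\min(T,t_0+2\sqrt\ell)$.*

*Proof.* Put $\zeta=s-\hat s^{t_0}$, so that $d\zeta_i=-(1-B_i)\zeta_i\,dt+dM_i$. Let $D_n=\sup_{S\in\mathcal H_n}|\langle\zeta1_S\rangle|$ and $j=\lceil\ln(1/\alpha)\rceil\ge\ell$.

For a fixed set $S$, the initial value and the martingale part of $\langle\zeta1_S\rangle$ together exceed $\alpha^{2/5}$ with probability at most $4\exp(-cN\alpha^{4/5}/\sqrt\ell)$. This allows a union bound over $t_0\le T$ and over the $\mathcal N_{3+2j}$ subsets cut out by $\mathcal H_{3+2j}$. Since $1-B$ is a step function of $Z$,

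$$D_n(t)\le\alpha^{2/5}+26\int_{t_0}^tD_{n+2}\,dt'\qquad(n\le3+2j).$$

Iterating $j$ times and using $D_n\le2$, we get

$$D_3\le\alpha^{2/5}e^{52\sqrt\ell}+2(52\sqrt\ell)^j/j!\le\alpha^{1/3}.$$

Now apply Lemma 1(d). ∎

## Appendix B. Stability of superretrieval and the initial drift

**Proof of Theorem 2(i).** Let $x=(m-\theta,y)$, so that $|x|=\rho$ and $h_i-\theta=\xi_i\cdot x-\alpha s_i$. A flip of unit $i$ changes $\rho^2$ by exactly $-4s_i(h_i-\theta)/N$. Therefore

$$\tfrac12\tfrac{d}{dt}\rho^2=\langle(f(h)-s)(h-\theta)\rangle .$$

The moment bound $\mathbb E(\xi\cdot x)^4\le3\rho^4$ and Hölder's inequality give $\mathbb E|\xi\cdot x|\ge\rho/\sqrt3$. By Lemma 1(c), $\langle|\xi\cdot x|\rangle\ge\rho/2$. We also have $\langle|\xi\cdot x|\rangle\ge|\langle\xi\cdot x\rangle|\ge|x_1|-2\sqrt\alpha\rho$. Combine these two bounds with weights $1-\theta$ and $\theta$, and use $\langle s(h-\theta)\rangle=\rho^2+\theta x_1-\alpha$. For every state this gives

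$$\langle|h-\theta|\rangle+\langle s(h-\theta)\rangle\ge\tfrac14(1-\theta)\rho-2\alpha .\tag{9}$$

At a state minimizing $\rho$, every $s_i(h_i-\theta)$ is nonpositive. The left side of (9) then vanishes, so $\rho\le8\alpha/(1-\theta)$. This proves existence.

Next, $(h-\theta)f(h)=-|h-\theta|$ unless $-\theta<h\le0$, and in that interval $|h-\theta|\ge\theta$. Hence

$$(h-\theta)f(h)\le-|h-\theta|+2(h-\theta)^2/\theta$$

for all $h$. With (9) and $\|h-\theta\|\le2\rho+\alpha$, we obtain

$$\tfrac12\tfrac d{dt}\rho^2\le-\tfrac14(1-\theta)\rho+2\alpha+\tfrac2\theta(2\rho+\alpha)^2 .$$

The right side is at most $-(1-\theta)\rho/8$ when $32\alpha/(1-\theta)\le\rho\le\theta(1-\theta)/288$. By Lemma 2, $\rho$ enters the range (1) and stays there. Finally, Chebyshev's inequality gives $m_{\rm tol}\ge1-2(2\rho+\alpha)^2/\theta^2$. ∎

**Lemma 5.** *Let $\theta\le\bar\theta<1$, let $\alpha$ be small, and let $K$ exceed a large constant. Constants here may depend on $\bar\theta$. Start from the conventional state with $m_0$ farther than $K\sqrt\alpha$ from $\{0,\theta\}$. Then $m$ moves toward $\theta$ at speed at least $(1-\bar\theta)/2$ until $|m-\theta|=K\sqrt\alpha$. Up to that time,*

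$$c\sqrt\alpha\le\sigma\le4\sqrt\alpha,\qquad\kappa\le CK^{-9/10},\qquad\langle|\hat s^0-m|\rangle\le C\sqrt\alpha .$$

*Proof.* Let $\varsigma=f(m_0)$, and let $z\sqrt\alpha$ be the distance from $m$ to $\{0,\theta\}$. Thus $K\le z\le\alpha^{-1/2}$. We have $A_i=\varsigma$ and $B_i=0$ unless $|\eta_i\cdot y|\ge z\sqrt\alpha/2$. While $\sigma\le5\sqrt\alpha$, these exceptional sites have density $\chi\le Cz^{-2}$. By (2) and Lemma 1(b),

$$\dot m=\varsigma-m+O(z^{-2}),\qquad\dot y=\varsigma\langle\eta\rangle-y+\mathbf e,\qquad|\mathbf e|\le Cz^{-19/10}.$$

Moreover $\nu=1-\varsigma m+O(z^{-2})\ge(1-\bar\theta)/2$. The speed bound follows. Changing variables from $t$ to $z$ gives

$$\int\chi\,dt\le C\sqrt\alpha,\qquad\int|\mathbf e|\,dt\le C\sqrt\alpha\,K^{-9/10}.$$

Apart from $u\cdot\mathbf e$, the drift of $\sigma$ is $\varsigma u\cdot\langle\eta\rangle-\sigma+\nu\alpha/\sigma$. This is negative for $\sigma\ge3\sqrt\alpha$ and positive for $\sigma\le(1-\bar\theta)\sqrt\alpha/6$. The bounds on $\sigma$ follow, and the provisional bound $5\sqrt\alpha$ is never reached.

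For sparse $\omega$, both $\omega\cdot\langle\eta\rangle$ and $\omega\cdot y(0)$ are $o_N(1)$. Thus $|\omega\cdot y|\le\int|\mathbf e|\,dt+o_N(1)$, which bounds $\kappa$. Finally, $m$ and $\hat s_i^0$ both solve $\dot X=\varsigma-X$ up to errors whose site average is $O(\chi)$. This gives the last bound. ∎

**Proof of Theorem 2(ii).** Take a fixed large $K$ and $C_1=K+1$. Either initially or by Lemma 5, the network reaches $\rho\le(K+5)\sqrt\alpha$. For small $c_1$, part (i) applies from there. ∎

**Proof of Proposition 2.** Put $K=\ell^{10}$. If $m_0\le\theta+K\sqrt\alpha$, take $t_1=0$. Otherwise take the final time in Lemma 5, with $\bar\theta=1/2$. In both cases the stated bounds on $\sigma$ and $k$ hold at $t_1$, together with $\kappa\le C\ell^{-9}$ and $\langle|\hat s^0|\rangle=O(\ell^{10}\sqrt\alpha)$.

The subsequent window lasts at most $\ell^{12}\sqrt\theta$ in real time, and $|\partial_t\hat s^0_i|\le2$. Throughout the window, therefore,

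$$\|\hat s^0\|\le\langle|\hat s^0|\rangle^{1/2}\le\theta^{1/6}.\tag{10}$$

Lemma 4 now gives $[s]\le C\theta^{1/6}$. While $\kappa\le\ell^{-8}$ we thus have $\Delta\le2\ell^{-24}$. By (6), $\kappa$ grows by at most $C\ell^{-13}$ in the window, so it never reaches $\ell^{-8}$. ∎

## Appendix C. Location of the threshold

Here $o(1)$ refers to $\theta\to0$. Bounds such as $O(1)$ and $O(\ell^2)$ may depend on $b$ and $\gamma$, whereas the constants in $O(\lambda)$ and $O(\lambda^2)$ are absolute. We fix a small $\lambda>0$ depending on $\gamma$. The steps below take a total $\tau$-time $O(\ell^{10})$ and keep $\sigma$ in the window of Proposition 2.

The hypotheses give $\Gamma/a\le4\ell^2$. In case (i), $a\ln(a/\theta)\le\Gamma_c$ forces $a\le2/\ell$. In case (ii), $a\ge1/(5\ell^2)$, and hence $w=O(\ell\sqrt\theta)$ at $\tau=0$.

Call the trajectory *captured* if it visits a compact subset of $\{k>0,\ w>0\}$ that depends only on $b$ and $\gamma$. We show that capture implies superretrieval in case (i), and that it does occur in that case. In case (ii) we show that the trajectory enters the region

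$$\mathcal C=\{w_-\le w\le w_+,\ k^2\le c_3a\}.$$

The absolute constants $w_-$ (small), $w_+$ (large) and $c_3$ (small) are fixed in Appendix D.

**Step 1: capture implies superretrieval when $a\le2/\ell$.** Use the coordinates $(\hat m,\hat\sigma)=(m,\sigma)/\theta$ and the time $t/\theta$. On compact subsets of the open quadrant, the dynamics differs by $o(1)$ from

$$\dot{\hat m}=G,\qquad\dot{\hat\sigma}=G_k .$$

This is the gradient flow of $\mathbb E\bigl||\hat m+\hat\sigma Z|-1\bigr|$, so its trajectories are bounded. The vector field extends smoothly to the closed quadrant except at $(0,0)$ and $(1,0)$, and the axes are invariant.

The bracket in (3) decreases with $k>0$. Thus $G_k\ge0$ at some $k>0$ implies $G>0$ there. It follows that the open quadrant contains no stationary point. It also follows that both coordinates increase near $(0,0)$, where $G_k>0$. On the axes, the only stationary point of the smooth field is $(0,1/w_*)$.

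A trajectory in the open quadrant that avoids a neighborhood of $(1,0)$ must therefore converge to $(0,1/w_*)$. This is impossible, because $k'=g_3k^3/3+O(k^5)>0$ near that point.

By compactness and continuous dependence, a captured trajectory of the network reaches $\rho<\theta/600$ in bounded $\tau$-time. Theorem 2(i) then applies.

**Step 2: entry into small $k$.** At $\tau=0$ we have $w=O(1)$ and $k\ge1/(2\ell)$. If $k$ exceeds a large constant $K_1$, then $\bar G=-1+O(e^{-k})$ and $\bar G_k=O(e^{-k})$. So $k'\le-1/2$, and $k$ falls to $K_1$ while $w$ changes by a factor less than 2.

At $w=0$,

$$G-kG_k=2k\varphi(k)-\int_{-k}^k\varphi<0\qquad(k>0).$$

Hence $k'$ is below a negative constant on $\lambda\le k\le K_1$ when $w$ is small enough. In that range $(\ln w)'$ is bounded.

There are thus two possibilities. Either $w$ is not small enough for $k$ to cross this range, and the trajectory is captured. This cannot happen in case (ii), where $w=o(1)$. Or there is a time $\tau_1$ at which $k\le\lambda$ and $w$ is within a bounded factor of $\theta/\sqrt\alpha$. At that time

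$$W:=Y+\tfrac23\ln\frac1w=\frac{\Gamma}{3a}+O(1).\tag{11}$$

Indeed, if $k\le\lambda$ from the start, then $t_1=0$ and $Y=\alpha/m_0^2+o_N(1)$. Otherwise both $Y$ and $\alpha/m_0^2$ are $O(1)$.

**Step 3: contraction, for $a\le\ell^{-1/2}$.** While $\ell^{-2}\le k\le\lambda$ and $w=O(1)$, the error in (7) satisfies $\iota\le2\lambda^2$. So $w$ moves monotonically toward $I=[w_*-\lambda,w_*+\lambda]$, with $|(\ln w)'|\ge|g_1(w)|/2$, and cannot leave $I$ afterwards.

By (11), the approach takes time at most $C\Gamma/a+O(1)$. During it, $\int(w+w^2)\,d\tau=O(1)$. Equation (7) gives

$$W'=-\tfrac43c_0w^2e^{-w^2/2}+2\nu awY+O(\lambda^2).$$

Since $0\le Y\le W+O(1)$, Gronwall's inequality yields

$$3aW=(1+O(\lambda^2))\,\Gamma+o(1)\tag{12}$$

throughout the approach. In particular $Y=O(\ell^2)$, so the condition $k\ge\ell^{-2}$ persists.

For $w\le1/2$ we have $g_3\le-c$, so $Y$ increases there. Hence $k$ can return to $\lambda$ only with $w\ge1/2$, which means capture. In case (ii), (12) makes $Y$ diverge when $w\ge1/2$, so no return occurs. Unless captured, the trajectory arrives in $I$ with

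$$3aY=(1+O(\lambda^2))\Gamma+o(1).$$

**Step 4: the decision, for $a\le\ell^{-1/2}$.** We have $g_3(w_*)=c_0w_*^2$ and $c_0w_*=\Gamma_c$. For $w\in I$, equation (7) therefore reads

$$Y'=\tfrac23w_*\bigl[(1+O(\lambda))\,3aY-\Gamma_c+O(\lambda)\bigr].$$

Take $\lambda$ small compared with $\gamma$.

In case (i), $3aY\le\Gamma_c-\gamma/2$ on arrival. Then $Y'\le-c\gamma$ until $k=\lambda$, which takes time $O(\ell^2)$. The trajectory is captured, and Step 1 proves Theorem 1(i).

In case (ii), $3aY\ge\Gamma_c+\gamma/2$ on arrival. Then $Y'$ is at least a positive constant times $aY$ until $aY\ge1/c_3$. The trajectory enters $\mathcal C$ within time $O(1/a)=O(\ell^2)$.

**Step 5: the range $a>\ell^{-1/2}$.** Only case (ii) is possible, and $w(\tau_1)\le\theta^{1/3}$. For $k\le\lambda$ and $w\le w_-$, equation (7) gives

$$c\le Y'\le C+CwY,\qquad c\le(\ln w)'\le C .$$

So $w$ reaches $w_-$ after a time of order $\ell$, with $c\ell\le Y=O(\ell^2)$. At that time $k^2\le C/\ell\le c_3a$, and the trajectory is in $\mathcal C$.

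## Appendix D. Permanence of failure

Proposition 2 covers only a short time. To prove Theorem 1(ii), we must exclude a slow buildup of correlations between spins and patterns.

**Lemma 6.** *The constants in $\mathcal C$ can be chosen so that the following holds for $1/(5\ell^2)\le a\le1$. As long as $\Delta\le\ell^{-20}$, the trajectory cannot leave $\mathcal C$. In $\mathcal C$,*

$$\nu\ge c,\qquad1-\bar B\ge c,\qquad|k|'\le-ca|k|+C\Delta .$$

*Proof.* First take $k=0$, and recall that $0<\epsilon\le w$. Then

$$1-\bar B=1+G(\epsilon,w)\ge2\,\mathbb P(-\epsilon<Z<w-\epsilon)+2\,\mathbb P(Z<-w-\epsilon)\ge c ,$$

where the first term is used for $w\ge1$ and the second for $w\le1$. By (5), $\nu\ge c$ and

$$-(\ln w)'=2\varphi(\epsilon)-2\varphi(w-\epsilon)-2\varphi(w+\epsilon)+\nu\epsilon+O(\Delta).$$

This is at most $-c$ for small $w$. For large $w$ it is at least $c$. Indeed, if $\epsilon\le w/2$, the negative terms are small and $2\varphi(\epsilon)+\nu\epsilon\ge c$. If $\epsilon>w/2$, the term $\nu\epsilon$ dominates. This fixes $w_-$ and $w_+$, and the inequalities persist for small $|k|$.

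Since $\bar G$ is odd in $k$, we have $|\bar G-k\bar G_k|\le C|k|^3$. For small $c_3$, equation (4) gives the bound on $|k|'$. That bound is negative at $k^2=c_3a$. ∎

Let $t_2\le5$ be the real time at which a further $\tau$-time $\ell^3$ has elapsed after entry into $\mathcal C$. Proposition 2 still applies. By Lemma 6 and (6), $|k|,\kappa\le C\ell^{-22}$ at $t_2$, and (10) holds there.

Suppose that $t\in(t_2,T]$ is the first time at which $\Delta>\ell^{-20}$. We derive a contradiction. Put $\delta=\ell^{-17}$. On $[t_2,t]$, Lemma 6 and (6) give

$$|k|\le\delta,\qquad\kappa\le\delta,\qquad|u(t')\cdot u(t'')|\le\delta\quad\text{if }|t'-t''|\ge\theta\ell^4 .\tag{13}$$

**Correlations at separated times.** Define

$$A_i^\perp=A_i-\bar G-\bar G_kZ_i,\qquad B_i^\perp=B_i-\bar B .$$

The averages of $A$ and $B$ against the $j$th Hermite polynomial of $Z$ are $\partial_k^j\bar G$ and $\partial_k^j\bar B$. By parity, $\bar G$, $\bar G_{kk}$ and $\bar B_k$ are $O(\delta)$. For two Gaussians with correlation $q$, Mehler's formula weights the $j$th Hermite term by $q^j$.

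Lemmas 1(a) and 3 transfer this expansion to site averages, with error $O(\delta^3)$. For times separated as in (13), we obtain

$$|\langle A(t')A(t'')\rangle|\le C\delta,\qquad|\langle B^\perp(t')B^\perp(t'')\rangle|\le C\delta^2,\qquad|\langle A^\perp(t')A^\perp(t'')\rangle|\le C\delta^3 .$$

At closer times these averages are bounded, and $\theta\ell^4$ is smaller than every power of $\delta$.

Now integrate over both times. For an interval $J\subset[t_2,t]$ of length at most $2\sqrt\ell$, and a site-independent weight $|\psi|\le1$,

$$\Bigl\|\int_JB^\perp\Bigr\|\le C\sqrt\ell\,\delta,\qquad\Bigl\|\int_J\psi A^\perp\Bigr\|\le C\sqrt\ell\,\delta^{3/2}.\tag{14}$$

For an interval of length $\delta^2$,

$$\Bigl\|\int_JA\Bigr\|\le C\delta^{5/2}.\tag{15}$$

**Representation of the spins.** Let

$$P_i(t')=\exp\Bigl[-\int_{t'}^t(1-B_i)\Bigr],\qquad\bar P(t')=\exp\Bigl[-\int_{t'}^t(1-\bar B)\Bigr].$$

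If $t\le t_2+\sqrt\ell+1$, set $t_3=t_2$ and $\hat s=\hat s^0$. Otherwise set $t_3=\lfloor t-\sqrt\ell\rfloor$ and $\hat s=\hat s^{t_3}$. In both cases Lemma 4 gives $[s(t)-\hat s(t)]\le C\alpha^{1/6}$. Solving (8), we find

$$\hat s_i(t)=\xi_i\cdot x+P_i(t_3)\hat s_i(t_3)+\int_{t_3}^t\bar PA_i^\perp\,dt'+\int_{t_3}^t(P_i-\bar P)A_i\,dt',\tag{16}$$

where $x=\int_{t_3}^t\bar P\,(\bar G,\bar G_ku)\,dt'$. We bound the last three terms of (16) in the seminorm $[\,\cdot\,]$.

*The initial term.* If $t_3=t_2$, (10) bounds it by $2\theta^{1/6}$. Otherwise $\int_{t_3}^t(1-\bar B)\ge c\sqrt\ell$. Chebyshev's inequality and (14) then give $\langle P(t_3)\rangle\le e^{-c\sqrt\ell}+C\delta^2$. By Lemma 1(d), the term is $O(\ell^{-32})$.

*The first integral.* By (14) and Lemma 1(a), it is $O(\ell^{-25})$.

*The second integral.* We have $|P_i(t')-\bar P(t')|\le|\int_{t'}^tB_i^\perp|$, and both $P_i$ and $\bar P$ are 2-Lipschitz in $t'$. Divide $[t_3,t]$ into intervals of length $\delta^2$ and one shorter remainder, and freeze $P_i-\bar P$ on each. By Cauchy–Schwarz, (14) and (15), the site average of the modulus of the integral is at most

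$$C\ell\delta^{3/2}+C\sqrt\ell\,\delta^2=O(\ell^{-49/2}).$$

The integral is pointwise at most $2\sqrt\ell$. Applying Lemma 1(d) after division by $\sqrt\ell$ shows that the term is $O(\ell^{-23})$.

Together these bounds give $[s(t)-\xi\cdot x]\le C\ell^{-23}$. Taking $S$ to be the whole space yields

$$\bigl|(m,y)-\langle\xi\xi^{\mathsf T}\rangle x\bigr|\le C\ell^{-23}.$$

In $\mathcal C$ we have $|(m,y)|\le C\theta$, so Lemma 1(a) gives $|x|\le C\ell^{-23}$. Hence $[s(t)]\le C\ell^{-23}$. With $\kappa\le\delta$, this gives $\Delta(t)<\ell^{-20}$, a contradiction.

The trajectory therefore remains in $\mathcal C$ and satisfies (13) on all of $[t_2,T]$. The required smallness of $\theta$ does not depend on $T$. Thus $c\theta\le\sigma\le C\theta$ and $|m|=\sigma|k|\le\theta/\ell$.

Finally, decompose $\operatorname{sgn}h_i$ as we decomposed $f(h_i)$. Its spin-independent part has Gaussian mean $O(|k|)$, and its spin-dependent part averages to $O([s])$. By Lemma 3, $|m_{\rm tol}|\le C(|k|+\Delta)\le1/\ell$. This proves Theorem 1(ii). ∎
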